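\documentclass[fleqn,10pt]{article}
\usepackage[margin=2.2cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newcommand{\MB}{M_\mathrm{BW}}
\newcommand{\re}{\mathrm{Re}\,}
\newcommand{\im}{\mathrm{Im}\,}
\newcommand{\hd}{\hat\delta}
\newcommand{\hb}{\hat\beta}

\title{The exact range of a resonance residue}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A resonance can be characterized by its complex pole or by its behavior at real energies. Several geometric rules connect the two descriptions and predict the phase of the pole residue, but they rest on a particular form of the amplitude and have no error bounds. We replace that form by one inequality between the values of the amplitude above and below the real axis, and find the exact set of allowed complex residues for elastic, inelastic, and overlapping resonances. For a single resonance this gives a formula for the residue phase whose error is of third order in the width, with an optimal leading constant. Under the same condition, each of the earlier rules can fail at first order. A second bound covers weakly coupled resonances accompanied by complex zeros. If the inequality holds for the $\Delta(1232)$, its pole and residue confine its Breit-Wigner mass to an interval 1.6~MeV wide, apart from input errors.
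\end{abstract}

\section*{Introduction}

Near a resonance, the elastic partial-wave amplitude behaves as $A\approx r/(W_1-W)$. Here $W$ is the center-of-mass energy, $W_1=M-i\Gamma/2$ is the pole position, and $r=|r|e^{i\theta}$ is the residue. On the real axis the same resonance is marked by the Breit-Wigner mass $\MB$, at which $\re A$ vanishes.

Ceci et al.~\cite{Cec17} connected these quantities through the triangle formed by the threshold $W_0$, the pole, and $\MB$. They found
\begin{equation}\label{triangle}
\theta=\beta+\delta,\qquad \tan\beta=\frac{M-\MB}{\Gamma/2},\qquad \delta=\arg(W_1-W_0),
\end{equation}
in agreement with five prominent nucleon resonances. They treated overlapping states by multiplying S-matrix elements. They also noticed that a similar triangle works for weakly coupled states, and suggested that a more general geometric formula exists.

Later work traced the regularity to an identity in the complex plane \cite{Cec25}, and attributed the excess of $|r|$ over $\Gamma/2$ for the $\Delta(1232)$ to unitary mixing \cite{Cec26a}. Most recently, elastic unitarity was imposed on the model, which gives $\beta=\delta$ and $\theta=2\delta$ \cite{Cec26b}. That paper also finds that H\"ohler's rule $\theta=2\beta$ \cite{Hoh83} describes elastic resonances well. All three rules, like Manley's relations \cite{Man95}, are exact for an amplitude that is a ratio of two linear functions of energy. As far as we know, there is no bound on their error for other amplitudes.

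Here we determine all the residues that are compatible with given poles and Breit-Wigner mass, without parametrizing the amplitude. For a narrow resonance the result implies
\begin{equation}\label{headline}
\theta=2\beta-\frac{\Gamma}{2}\,\frac{d}{dW}\ln\frac{\sigma_\mathrm{el}}{\sigma_\mathrm{tot}}\bigg|_{W=M}+O(\Gamma^3),
\end{equation}
where the cross sections are those of the partial wave. The threshold angle is absent from the leading terms. It limits $\beta$ and controls the remainder, which we give at finite width.

Our tools are classical. Product representations of the S matrix are well known \cite{vK53,Zhe04}, and so are lens-shaped value regions of Stieltjes functions \cite{HP66}. Geometric function theory has been applied to other scattering problems in Refs.~\cite{KK65,RS21}. What we add is the resulting range of the residue and its consequences.

\section*{Model}

\subsection*{Phase and branching function}

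Let $I$ be an open interval of physical energies that contains $\MB$ and no branch point. Its lower end may be the threshold. We continue $A$ through $I$ to a simply connected domain $\Omega$ that is symmetric about the real axis and meets it in $I$. The upper half of $\Omega$ lies on the physical sheet. The amplitude is meromorphic in $\Omega$, with poles only in the lower half.

We define two meromorphic functions,
\begin{equation}\label{Ux}
U(W)=\frac{A(W)}{A(W^*)^*},\qquad x(W)=\frac{2iA(W)}{U(W)-1}.
\end{equation}
On $I$ we have $U=e^{2i\chi}$ with a continuous real phase $\chi$, and
\begin{equation}
A=x\,e^{i\chi}\sin\chi,\qquad x=\frac{|A|^2}{\im A}=\frac{\sigma_\mathrm{el}}{\sigma_\mathrm{tot}}.
\end{equation}
Unitarity means $0\le x\le1$. In elastic scattering $x=1$, and $U$ is the S-matrix element $S=1+2iA$. At a pole, equation (\ref{Ux}) gives
\begin{equation}\label{x1}
x_1\equiv x(W_1)=2i\,A(W_1^*)^*.
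\end{equation}
Thus $x_1$ is fixed by one value of the amplitude on the physical sheet.

\subsection*{The resonance condition}

Our main assumption is that the amplitude is at least as large below the real axis as at the mirror point above it:
\begin{equation}\label{cond}
|A(W)|\le|A(W^*)|\qquad\text{for } W\in\Omega,\ \im W>0.
\end{equation}
Equivalently, $|U|\le1$ in the upper half of $\Omega$. For elastic scattering this reads $|S|\le1$, which involves only the physical sheet.

The five-parameter amplitude of Ref.~\cite{Cec17} has $U=e^{2i\beta}(W-W_1^*)/(W-W_1)$, so it satisfies condition (\ref{cond}) everywhere. A realistic amplitude can be expected to satisfy it only in a limited domain. For example, an attractive P wave has $S-1\propto i(W-W_0)^{3/2}$ near threshold, so directions with $\arg(W-W_0)>120^\circ$ must be excluded there.

\subsection*{Generalized triangle}

Let $z(W)$ map $\Omega$ conformally onto the plane cut along $(-\infty,0]$, and $I$ increasingly onto $(0,\infty)$. This map is unique up to a positive factor, which drops out of all results. We write $z_j=z(W_j)$ for the images of the poles and $z_B=z(\MB)$. The triangle of equation (\ref{triangle}), drawn in the $z$ plane, has the angles
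\begin{equation}\label{angles}
\hd=\arg z_1,\qquad \tan\hb=\frac{\re z_1-z_B}{|\im z_1|},\qquad |\hb|<\frac{\pi}{2}.
\end{equation}
If $\Omega$ is the plane cut below threshold, then $z=W-W_0$, $\hd=\delta$, and $\hb=\beta$.

For positive $z$, each pole contributes a Breit-Wigner phase $\rho_j(z)=-\arg(z_j-z)$. It rises from $|\arg z_j|$ at $z=0$ to $\pi$ at infinity.

\section*{Results}

The proofs are given in Methods. Angles in error bounds are in radians.

\subsection*{Range of the residue}

Let $W_1,\dots,W_N$ be distinct simple poles in $\Omega$ with $A(W_j^*)\neq0$. They need not be all the poles. Suppose that $\chi_-\le\chi\le\chi_+$ on $I$, and define
\begin{equation}\label{ab0}
\phi_B=\chi(\MB)-\sum_j\rho_j(z_B),\qquad
a_0=\phi_B-\chi_-+\sum_j|\arg z_j|,\qquad
b_0=\chi_+-N\pi-\phi_B .
\end{equation}
Here $\phi_B$ is the background phase at $\MB$. The numbers $a_0$ and $b_0$ limit its change below and above that energy.

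\begin{theorem}
Under condition (\ref{cond}), $a_0\ge0$ and $b_0\ge0$. If $a_0+b_0+|\hd|<\pi$, then
\begin{equation}\label{general}
r=x_1\,r_0\,e^{2i\psi},\qquad
r_0=\frac{|\im z_1|}{z'(W_1)}\,e^{2i\phi_B}\prod_{j\ne1}\frac{z_1-z_j^*}{z_1-z_j}.
\end{equation}
The complex angle $\psi$ vanishes if $a_0b_0=0$. Otherwise, with $Y=z_1/z_B$, either $\psi=0$ or
\begin{equation}\label{lens}
\cot\psi=\cot b_0+(\cot a_0+\cot b_0)\,\frac{1+\lambda+\mu Y}{Y-1},\qquad \lambda,\mu\ge0 .
\end{equation}
Each of these values is attained by an amplitude that obeys unitarity and condition (\ref{cond}), and has the same listed poles, $\MB$, phase limits, and function $x$.
\end{theorem}

The allowed residues fill a lens bounded by two circular arcs that meet at the angle $|\hd|$. The product in $r_0$ is the exact counterpart of the mixing recipe of Ref.~\cite{Cec17}, and equation (\ref{lens}) accounts for everything that the product omits.

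The proof uses only the properties of $U$, so it also applies to $U$ multiplied by a known phase factor. For a real potential of finite range $R$ with no bound state in the partial wave, $|e^{2iqR}S|\le1$ when the momentum $q$ is in the upper half-plane \cite{vK53}. For such potentials condition (\ref{cond}) need not be assumed. One replaces $\chi$ by $\chi+qR$ and multiplies $r_0$ by $e^{-2iq(W_1)R}$.

\subsection*{A single resonance}

For one pole the lens has a simple trigonometric form. The phase limits below hold automatically if $A$ has no zero inside $I$, because then $\im A>0$.

\begin{theorem}
Assume condition (\ref{cond}), $0\le\chi\le\pi$ on $I$, and $|\hd|<\pi/2$. Then $\hd\le\hb\le0$, and the allowed residues are exactly
\begin{align}
\theta&=2\hb-\arg z'(W_1)+\arg x_1+\varepsilon,\qquad
\varepsilon=\arctan\frac{\sin(a-b)}{\cos(a+b)}-(a-b),\label{phase}\\
|r|&=\frac{|x_1r_0|}{\sqrt{1-\sin2a\,\sin2b}},\qquad |r_0|=\frac{|\im z_1|}{|z'(W_1)|},\label{modulus}
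\end{align}
with $0\le a\le\hb-\hd$ and $0\le b\le-\hb$. In particular,
\begin{equation}\label{cubic}
|\tan\varepsilon|\le\frac{|\hd|^3}{3\sqrt3\,\cos\hd},\qquad
1\le\frac{|r|}{|x_1r_0|}\le\frac1{\cos\hd}.
\end{equation}
The constant $1/(3\sqrt3)$ cannot be lowered.
\end{theorem}

For $|\hd|=20^\circ$ the bound on $\varepsilon$ is $0.5^\circ$, and for $|\hd|=30^\circ$ it is $1.9^\circ$. All values in equation (\ref{phase}) are attained, so no formula based on the same data can have a worst-case error of higher order than $\hd^3$.

For an elastic resonance with $z=W-W_0$, the theorem reads $\theta=2\beta+\varepsilon$. This gives H\"ohler's rule a sharp error without assuming a constant background. Equation (\ref{phase}) also gives $-2a\le\varepsilon\le2b$, and hence
\begin{equation}
2\delta\le\theta\le0 .
\end{equation}
The lower limit is reached only if $\beta=\delta$. The rule of Ref.~\cite{Cec26b} is therefore an extreme case within this class.

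\subsection*{Inelastic resonances}

Inelasticity enters only through $x_1$, whose phase can be obtained from real energies. Let $k$ be the value of $d\ln x/d\ln z$ at the real point $z=|z_1|$, and let $t=\tan(\hd/4)$.

\begin{theorem}
In the setting of Theorem 2, suppose also that $x$ is analytic with $\re x>0$ in $\Omega$. Then
\begin{equation}\label{inel}
\left|\theta-2\hb+\arg z'(W_1)-4kt\right|\le\frac{|\hd|^3}{3\sqrt3\,\cos\hd}+\frac{2|t|^3}{1-t^2}.
\end{equation}
If $\Gamma\to0$ with $\Omega$ and $M\in I$ fixed, equation (\ref{headline}) holds uniformly over all such amplitudes.
\end{theorem}

The departure of $\theta$ from $2\beta$ thus measures how quickly the elastic branching fraction changes with energy. The amplitude of Ref.~\cite{Cec17} has $\arg x_1=\delta-\beta$. Equation (\ref{triangle}) corresponds to that particular energy dependence.

\subsection*{Accuracy of the earlier rules}

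Two examples show that the earlier rules are less accurate by two orders in the width. First, take the S-wave amplitude
\begin{equation}
A=\frac{\gamma\sqrt E}{E_B-E-i\gamma\sqrt E},\qquad E=W-W_0,\qquad 0<\gamma<\sqrt{2E_B}.
\end{equation}
Here $-\cot\chi=(\sqrt E-E_B/\sqrt E)/\gamma$ has positive imaginary part for $\im E>0$. This is condition (\ref{cond}) on the whole cut plane. The pole has $|E_1|=E_B$ and $r=\gamma E_1/\re\sqrt{E_1}$, so $\beta=\delta/2$ and $\theta=\delta$. Equation (\ref{triangle}) gives $3\delta/2$ and the rule of Ref.~\cite{Cec26b} gives $2\delta$. Both err at first order.

Second, multiply this amplitude by
\begin{equation}
x=\left[1+\frac{1-x_\mathrm{BW}}{x_\mathrm{BW}}\left(\frac{3E+E_B}{E+3E_B}\right)^{m}\right]^{-1},\qquad |m|\le\frac12,\qquad 0<x_\mathrm{BW}<1 .
\end{equation}
All these amplitudes satisfy the assumptions of Theorem 3. They share the pole, the threshold power law, and the Breit-Wigner mass, width, and branching fraction. However, $k=-m(1-x_\mathrm{BW})/2$, so their residue phases spread over $(1-x_\mathrm{BW})|\delta|/2+O(\delta^3)$. No rule that uses only those shared parameters, including $\theta=2\beta$, can be correct at first order for all inelastic resonances.

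\subsection*{Poles accompanied by complex zeros}

A weakly coupled resonance often has a zero of $A$ nearby, below the real axis. Condition (\ref{cond}) then fails, and $\re A$ may have no real zero. A different notion of isolation covers this case.

\begin{theorem}
Let $A$ be meromorphic in the disk $|W-W_1|<D$, with exactly $N$ poles $W_j$ and $N$ zeros $Z_j$, the pole $W_1$ being simple. Suppose that $A$ takes no value more than $N$ times in the disk. Then, for any other point $W_c$ of the disk,
\begin{equation}\label{polygon}
r=A(W_c)\,(W_1-W_c)\prod_j\frac{W_1-Z_j}{W_c-Z_j}\;\prod_{j\ne1}\frac{W_c-W_j}{W_1-W_j}\;e^{\eta},
\end{equation}
where, with $p_j=(W_j-W_1)/D$, $\zeta_j=(Z_j-W_1)/D$, and $w_c=(W_c-W_1)/D$,
\begin{equation}\label{eta}
|\eta|^2\le-\ln(1-|w_c|^2)\,\sum_{n\ge1}\frac1n\Big|\sum_j(p_j^n-\zeta_j^n)\Big|^2 .
\end{equation}
\end{theorem}

For a rational function with no other zeros or poles, equation (\ref{polygon}) holds trivially with $\eta=0$. The content of the theorem is the error bound. It does not involve the size of the background, or the cuts and poles outside the disk.

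For $N=1$, choose a point $W_c$ at which $A$ is positive imaginary. Put $\beta'=\arg[i(W_1-W_c)]$ and $\delta'=\arg[(W_1-Z_1)/(W_c-Z_1)]$. These reduce to $\beta$ and $\delta$ if $Z_1=W_0$ and $W_c=\MB$. Then
\begin{equation}\label{primed}
|\theta-\beta'-\delta'|\le\sqrt{\ln(1-|\zeta_1|^2)\,\ln(1-|w_c|^2)}.
\end{equation}
This case is Goluzin's two-point inequality \cite{Gol69}. If both points lie within $D/4$ of the pole, the error is at most $3.7^\circ$. It gives a quantitative form to the observation of Ref.~\cite{Cec17} that triangles below the real axis reproduce $\theta$.

\subsection*{The $\Delta(1232)$ and $\rho(770)$}

We treat these two P waves as elastic up to $W_+=1380$ and $920$~MeV, respectively. For $\Omega$ we take the half-plane $\re W>W_0$ cut along $[W_+,\infty)$, so that
\begin{equation}\label{halfplane}
z=\frac{(W-W_0)^2}{(W_+-W_0)^2-(W-W_0)^2}.
\end{equation}
Condition (\ref{cond}) becomes $|S|\le1$ in the quadrant $\re W>W_0$, $\im W>0$. This is compatible with the P-wave threshold law, but we assume it and do not derive it. The results are in Table~\ref{tab}.

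\begin{table}[h!]
\centering
\small
\caption{Ranges from Theorem 2 at the central input values, compared with the earlier rules. Energies are in MeV and angles in degrees. The poles $1209.5-49.25i$ and $762.5-73.2i$ are from Ref.~\cite{Hof24}, and the thresholds are 1077.8 and 279. The $\Delta$ masses are a $\Delta^{++}$ value and the mixed-charge estimate from Ref.~\cite{PDG}. The $\rho$ mass is from Ref.~\cite{Cec26b}. The last column is from Ref.~\cite{Hof24}, converted for the $\rho$ in Ref.~\cite{Cec26b}.\label{tab}}
\begin{tabular}{cccccccccc}
\hline
 & $\MB$ & $-\hd$ & $-\hb$ & $-\theta$ & $|r|$ & $-(\beta+\delta)$ & $-2\delta$ & $-2\beta$ & $-\theta^\mathrm{ref}$\\
\hline
$\Delta(1232)$ & 1230.5 & 50.6 & 42.6 & 45.2 to 52.6 & 46.1 to 54.3 & 43.6 & 41.0 & 46.2 & $47.4\pm0.4$\\
$\Delta(1232)$ & 1232.0 & 50.6 & 44.0 & 48.1 to 54.6 & 46.1 to 52.6 & 45.1 & 41.0 & 49.1 & $47.4\pm0.4$\\
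$\rho(770)$ & 775.3 & 38.4 & 35.4 & 19.8 to 21.8 & 72.4 to 76.3 & 18.5 & 17.2 & 19.8 & $19.0\pm0.6$\\
\hline
\end{tabular}
\end{table}

A change of 1~MeV in $\MB-M$ shifts the phase intervals by about $2^\circ$ for the $\Delta$ and $1.5^\circ$ for the $\rho$. The errors of $M$ alone are 1.1 and 1.7~MeV, so all three rows are consistent with the reference phases. The $\Delta$ modulus $|r|=51.3\pm0.9$~MeV \cite{Hof24} lies in the allowed range, although it exceeds the value $\Gamma/2=49.25$~MeV required by the elastic linear model.

The relation is more restrictive in the opposite direction, where all the input comes from one analysis. The central pole and complex residue of Ref.~\cite{Hof24} give
\begin{equation}\label{inverse}
1229.1\ \mathrm{MeV}\le\MB\le1230.7\ \mathrm{MeV}.
\end{equation}
With the same input, equation (\ref{triangle}) gives 1234.5~MeV, $\beta=\delta$ gives 1227.9~MeV, and H\"ohler's rule gives 1231.1~MeV. The $\Delta^{++}$ values in Ref.~\cite{PDG} lie between 1230.5 and 1231.1~MeV, and the mixed-charge estimate is $1232\pm2$~MeV. The pole refers to a weighted average of charge states, so a decisive comparison needs $\MB$ from the same solution.

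\section*{Conclusions}

Under one inequality, the poles, the Breit-Wigner mass, and the branching function confine the residue to an explicit lens, every point of which is attained. For a single resonance this fixes the phase up to third order in the width and the relative modulus up to second order. The triangle relation and its elastic variants are special cases.

The result also shows which parameters are independent. For an elastic resonance, the residue phase and the Breit-Wigner mass carry nearly the same information. For an inelastic one, the phase contains one further observable, the energy slope of $\sigma_\mathrm{el}/\sigma_\mathrm{tot}$. That slope is not among the tabulated resonance parameters, and we have not tested equation (\ref{inel}) against data.

For hadrons, condition (\ref{cond}) and the additional hypotheses of Theorems 3 and 4 remain assumptions. They can be checked for any analytic partial-wave solution.

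\section*{Methods}

\subsection*{Proof of Theorem 1}

We use L\"owner's representation \cite{Low34,KA80}. A function $F(y)$ is analytic off $(-\infty,0]$, positive for $y>0$, has $\im F\ge0$ for $\im y>0$, and obeys $F(1)=1$, if and only if
\begin{equation}\label{loewner}
F(y)=\int_{[0,1]}\frac{y}{\tau+(1-\tau)y}\,d\nu(\tau)
\end{equation}
for a probability measure $\nu$.

Regard $U$ as a function of $z$. Since $U(z^*)^*=1/U(z)$, it vanishes at each $z_j^*$. By condition (\ref{cond}) and the Schwarz lemma,
\begin{equation}\label{V}
V(z)=U(z)\prod_j\frac{z-z_j}{z-z_j^*}
\end{equation}
is analytic with $|V|\le1$ for $\im z>0$. For $z>0$ we have $V=e^{2i\phi}$, where $\phi=\chi-\sum_j\rho_j$.

The function $\ln|V|$ is zero on the positive axis and nonpositive above it. The Cauchy-Riemann equations therefore give $\phi'\ge0$. Taking the limits $z\to0$ and $z\to\infty$ shows that $\psi(z)=\phi(z)-\phi_B$ lies in $[-a_0,b_0]$. As $\psi(z_B)=0$, both $a_0$ and $b_0$ are nonnegative. If $\psi$ is constant, it is zero. Otherwise analyticity makes it strictly increasing, so $-a_0<\psi<b_0$ and $a_0b_0>0$.

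For $a_0b_0>0$, put $u_0=\cot a_0$, $v_0=\cot b_0$, $y=z/z_B$, and
\begin{equation}\label{F}
F=\frac{\sin b_0\,\sin(a_0+\psi)}{\sin a_0\,\sin(b_0-\psi)}=\frac{1+u_0\tan\psi}{1-v_0\tan\psi}.
\end{equation}
This is a M\"obius function of $e^{2i\psi}=Ve^{-2i\phi_B}$, so it is defined off the real axis too. Since $a_0+b_0<\pi$, we have $u_0+v_0>0$, and this M\"obius function maps the unit disk onto the upper half-plane. Moreover, $F$ is finite and positive for $y>0$, and $F(1)=1$. Thus $F$ has the form (\ref{loewner}).

At $y=Y$, the integrand traces a circular arc from 1 to $Y$. The possible values $F(Y)$ fill its convex hull, which is the region between the arc and its chord. The map $F\mapsto(Y-F)/(F-1)$ sends the chord to the positive axis. It sends the arc to the ray $Y(1-\tau)/\tau$, and the exterior point $F=\infty$ to $-1$. The region therefore consists of $F=1$ and the points with
\begin{equation}
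\frac{Y-F}{F-1}=\lambda+\mu Y,\qquad\lambda,\mu\ge0 .
\end{equation}
Equation (\ref{F}) gives $\cot\psi=v_0+(u_0+v_0)/(F-1)$, and equation (\ref{lens}) follows for $\psi=\psi(z_1)$.

In this region $\hd\le\arg F\le0$. The value $V=\infty$ corresponds to $\arg F=a_0+b_0-\pi<\hd$, so $V(z_1)$ is finite. Taking the residue of $A(W)=U(W)A(W^*)^*$, with equations (\ref{x1}) and (\ref{V}), gives equation (\ref{general}).

Conversely, any measure $\nu$ defines $F$, then $V$, and then $U$. This $U$ has the listed poles and is bounded by one in the upper half-plane. Its phase is increasing, lies in $[\chi_-,\chi_+]$, and has the prescribed value at $\MB$. With the original function $x$, the amplitude $x(U-1)/2i$ has all the stated properties. \qed

\subsection*{Proof of Theorem 2}

Take $N=1$, $\chi_-=0$, and $\chi_+=\pi$, with $\chi(\MB)=\pi/2$. Then $\phi_B=\hb$, $a_0=\hb-\hd$, and $b_0=-\hb$. Hence $a_0+b_0=|\hd|$ and Theorem 1 applies. If $a_0b_0=0$, then $\psi=0$, which agrees with equations (\ref{phase}) and (\ref{modulus}) for $ab=0$.

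Let $a_0b_0>0$. The triangle with vertices $0$, $1$, $Y$ has angles $a_0+b_0$, $\pi/2-b_0$, $\pi/2-a_0$. The law of sines gives $(u_0+v_0)/(Y-1)=u_0(iv_0-1)$. Equation (\ref{lens}) becomes
\begin{equation}
\cot\psi=(1+\mu)v_0-(1+\lambda)u_0+iu_0v_0(1+\lambda+\mu).
\end{equation}
Now substitute
\begin{equation}
\lambda u_0=P+\frac{PQ}{u_0+v_0},\qquad \mu v_0=Q+\frac{PQ}{u_0+v_0}.
\end{equation}
This maps the quadrant $P,Q\ge0$ onto the quadrant $\lambda,\mu\ge0$. Indeed, the two right-hand sides differ by $P-Q$, and at fixed difference the smaller one grows continuously from zero to infinity.

We obtain $\cot\psi=v-u+iuv$, with $u=u_0+P$ and $v=v_0+Q$. Writing $u=\cot a$ and $v=\cot b$ gives
\begin{equation}\label{Lambda}
e^{-2i\psi}=1-\frac{2}{(u-i)(v+i)}=1-2\sin a\sin b\,e^{i(a-b)}=e^{i(a-b)}\left[\cos(a+b)-i\sin(a-b)\right].
\end{equation}
The value $\psi=0$ corresponds to $ab=0$. The phase and modulus of the last expression give equations (\ref{phase}) and (\ref{modulus}). That modulus lies between $\cos\hd$ and 1. The preceding expression gives
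\begin{equation}
\tan\varepsilon=\frac{2\sin a\sin b\,\sin(a-b)}{1-2\sin a\sin b\,\cos(a-b)}.
\end{equation}
The denominator is at least $\cos(a+b)\ge\cos\hd$. The numerator is at most $2ab|a-b|\le(a+b)^3/(3\sqrt3)$ in magnitude. For $a+b=|\hd|$ and $a-b=|\hd|/\sqrt3$, these bounds are asymptotically attained as $\hd\to0$. \qed

\subsection*{Proof of Theorem 3}

The variable $w=\tanh[\frac14\ln(z/|z_1|)]$ maps $\Omega$ onto the unit disk and the pole to $w=it$. Write $\ln x=\sum_n c_nw^n$. The coefficients are real, and $c_1=4k$. Since $|\im\ln x|<\pi/2$, the formula for the Fourier sine coefficients gives $|c_n|\le2$ for $n\ge1$. Hence $\arg x_1=c_1t-c_3t^3+\dots$ differs from $4kt$ by at most $2|t|^3/(1-t^2)$. With Theorem 2 this proves equation (\ref{inel}).

Now let $\Gamma\to0$. Taylor expansion gives $\hd=-(\Gamma/2)\,z'(M)/z(M)+O(\Gamma^3)$, while $\re z_1$ and $|z_1|$ both equal $z(M)+O(\Gamma^2)$. The bounds on $c_n$ then imply, uniformly,
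\begin{equation}
4kt=-\frac{\Gamma}{2}\,\frac{x'(M)}{x(M)}+O(\Gamma^3).
\end{equation}
The inequality $|\hb|\le|\hd|$ implies $\MB-M=O(\Gamma^2)$. Finally,
\begin{equation}
2\hb-\arg z'(W_1)-2\beta=\im\ln\frac{(z_1-z_B)^2}{z'(W_1)\,z'(\MB)\,(W_1-\MB)^2}.
\end{equation}
The logarithm is a bounded real multiple of $(W_1-\MB)^2$, up to $O(\Gamma^3)$. The imaginary part of that square is $\Gamma(\MB-M)=O(\Gamma^3)$. Equation (\ref{headline}) follows. \qed

\subsection*{Proof of Theorem 4}

We use the area method for multivalent functions, which goes back to Goluzin \cite{Gol40}. With $w=(W-W_1)/D$, write
\begin{equation}
A=e^{g(w)}\prod_j\frac{w-\zeta_j}{w-p_j},\qquad g(w)=\sum_{n\ge0}g_nw^n .
\end{equation}
Equation (\ref{polygon}) holds with $\eta=g(0)-g(w_c)$. On a circle $|w|=s<1$ enclosing all the zeros and poles,
\begin{equation}
\ln A=g(w)+\sum_{n\ge1}d_nw^{-n},\qquad d_n=\frac1n\sum_j(p_j^n-\zeta_j^n).
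\end{equation}
So $\ln A$ traces a closed curve with signed area $\pi\sum_n n(|g_n|^2s^{2n}-|d_n|^2s^{-2n})$.

This area is the integral over the plane of the winding number of the curve. The winding numbers about the points $\xi+2\pi il$, summed over integers $l$, give the winding number of $A$ about $e^\xi$. By the argument principle, that is the number of solutions of $A=e^\xi$ inside the circle, minus $N$. It is nonpositive by hypothesis, and therefore so is the area.

Letting $s\to1$ gives $\sum n|g_n|^2\le\sum n|d_n|^2$. The Cauchy-Schwarz inequality gives $|\eta|^2\le\sum n|g_n|^2\,\sum|w_c|^{2n}/n$, and equation (\ref{eta}) follows. \qed

For $N=1$, the univalent functions $A=1/w+e^{i\alpha}w+\mathrm{const}$ have $\eta=-\ln(1-e^{i\alpha}\zeta_1w_c)$. A suitable $\alpha$ attains the bound (\ref{eta}) when $|\zeta_1|=|w_c|$. Another choice attains the bound (\ref{primed}) at leading order in the two distances.

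\subsection*{Evaluating the bounds}

All numbers follow from the closed formulas, with no fitting. For the map (\ref{halfplane}),
\begin{equation}
|r_0|=\frac\Gamma2\cos\delta,\qquad \arg r_0=2\beta-\delta+2\arg(W_1+\MB-2W_0).
\end{equation}
The derivative $\partial\varepsilon/\partial a$ has the sign of $\sin2a-\tan b$, and $\partial\varepsilon/\partial b$ has the sign of $\tan a-\sin2b$. In each row of Table~\ref{tab}, the minimum of $\varepsilon$ and the maximum of $|r|$ are therefore at $(a_0,b_0)$. The maximum of $\varepsilon$ is at $a=a_0$, $\sin2b=\tan a_0$, and is below $0.1^\circ$.

For equation (\ref{inverse}), the modulus of the residue fixes $\sin2a\sin2b=0.191$, and its phase fixes $\hb=-43.59^\circ-\varepsilon/2$. The limits on $a$ and $b$ become $a+\varepsilon/2\le7.06^\circ$ and $b-\varepsilon/2\le43.59^\circ$. Since $\varepsilon$ has the sign of $a-b$, they force $a,b<45^\circ$. Along the curve of fixed modulus, $b$ then decreases and $\varepsilon$ increases with $a$. The two limits are reached at $(a,b,\varepsilon)=(7.89^\circ,22.4^\circ,-1.67^\circ)$ and $(5.57^\circ,41.2^\circ,-4.75^\circ)$. Equation (\ref{angles}) converts the corresponding values of $\hb$ to the upper and lower ends of the interval.

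\end{document}
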